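\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\s}{\mathbf{S}}

\title[The generalized affine isoperimetric inequality]
{A Half-Circle Proof of the Generalized Affine Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized affine isoperimetric inequality of Chen, Howard, Lutwak,
Yang, and Zhang is proved, together with its equality conditions, by
applying Wirtinger's inequality on two half circles and H\"older's
inequality on the whole circle.
\end{abstract}

\maketitle

\section{Introduction.}

In \cite{CHLYZ}, Chen, Howard, Lutwak, Yang, and Zhang formulated an
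inequality for periodic functions that contains the two classical affine
inequalities for plane convex bodies and requires no convexity. Their
approach to it is variational. In this note we obtain it from an explicit
construction, with no compactness argument, no symmetrization, and no
Euler--Lagrange equation.

Let $\s=\R/2\pi\mathbf{Z}$. For a real or complex function $u$ on an
interval $I$, put
$$
Q_I(u):=\int_I \big[\,|u|^2-|u'|^2\,\big]\,d\theta ,
$$
and write $Q(u)$ when the integral is over $\s$. If $h$ is the support
function of a plane convex body, then $Q(h)$ is twice the area of the body.

For a support function of class $C^2$, the affine isoperimetric inequality
reads
\begin{equation}\label{aff}
\bigg(\int_\s (h+h'')^{2/3}\,d\theta\bigg)^3\le 4\pi^2\,Q(h).
\end{equation}
The Blaschke--Santal\'o inequality concerns the position of the body in
which
\begin{equation}\label{sant}
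h>0,\qquad
\int_\s \frac{\cos\theta}{h^3}\,d\theta
=\int_\s \frac{\sin\theta}{h^3}\,d\theta=0,
\end{equation}
and asserts that
\begin{equation}\label{BS}
Q(h)\int_\s \frac{d\theta}{h^2}\le 4\pi^2 .
\end{equation}
Lutwak \cite{Lut} combined \eqref{aff} with the mixed area inequality to
obtain a single inequality for two convex bodies that implies both
\eqref{aff} and \eqref{BS}. Theorem~\ref{main} below is its extension to
functions that need not be support functions.

The argument in \cite{CHLYZ} controls maximizing sequences by a family of
transforms and then classifies the maximizers. Ni and Zhu \cite{NZ} pointed
out a gap in it, and gave another variational proof of \eqref{BS} for
$H^1$ functions satisfying \eqref{sant}. They report that
\cite[Proposition~A.5]{ACW} also yields this result. One can instead go
back to convex geometry along the lines of \cite{Lut}, but then one of the
classical inequalities has to be assumed.

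Our proof has two ingredients, and both have antecedents. The first is a
sharp inequality on an interval of length $\pi$ (Lemma~\ref{half}). This
inequality is known: after rescaling it is \cite[Theorem~2]{NZ}, which is
credited there to Ai, Chou, and Wei \cite{ACW} and to Hang \cite{Hang}, and
it is implicit in work of Exner, Harrell, and Loss \cite[Section~IV]{EHL}.
We prove it in a few lines by multiplying the function $u$ by a phase
$e^{i\varphi}$. Benguria and Loss \cite[Section~3]{BL} used such a product,
and its Fourier series, to bound an eigenvalue, and the choice of
$\varphi'$ proportional to $u^{-2}$ occurs in \cite{EHL}.

The second ingredient is a translation that divides $Q(h)$ equally between
two half circles (Lemma~\ref{balance}). It is modelled on the theorem of
Meyer and Pajor \cite{MP} that every hyperplane bisecting the volume of a
convex body contains a point with respect to which the
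Blaschke--Santal\'o inequality holds, and on Lehec's functional version
\cite{Leh}. The contribution of this note is the observation that for $Q$
the translation is found by solving two linear equations, that it
automatically produces a positive function, and that the freedom to turn
the half circles settles the equality case.

\section{The main inequality.}

Functions in the Sobolev space $H^1$ are identified with their absolutely
continuous representatives. For $a>0$ and $\alpha\in\R$ let
$$
\psi_{a,\alpha}(\theta):=
\sqrt{a^2\cos^2(\theta-\alpha)+a^{-2}\sin^2(\theta-\alpha)} .
$$

\begin{mthm}\label{main}
Suppose that

i) $F$ and $h$ are non-negative functions on $\s$, and neither is zero
almost everywhere;

ii) $F$ is integrable and
\begin{equation}\label{orth}
\int_\s F\cos\theta\,d\theta=\int_\s F\sin\theta\,d\theta=0;
\end{equation}

iii) $h\in H^1(\s)$.

\noindent Then
\begin{equation}\label{ineq}
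\bigg(\int_\s Fh\,d\theta\bigg)^2\ge
\frac1{4\pi^2}\bigg(\int_\s F^{2/3}\,d\theta\bigg)^3
\int_\s\big[h^2-(h')^2\big]\,d\theta .
\end{equation}
The two sides are equal exactly when
\begin{equation}\label{extr}
h=k_1\psi_{a,\alpha}+b_1\cos\theta+b_2\sin\theta
\qquad\text{and}\qquad
F=k_2\,\psi_{a,\alpha}^{-3}\quad\text{a.e.}
\end{equation}
for some $k_1,k_2,a>0$ and $\alpha,b_1,b_2\in\R$.
\end{mthm}

By a \emph{translate} of $h$ we mean a function $h+\ell$, where $\ell$ is a
real linear combination of $\cos\theta$ and $\sin\theta$. Since
$\ell''=-\ell$,
\begin{equation}\label{exact}
(h+\ell)^2-(h'+\ell')^2=h^2-(h')^2-\big[(2h+\ell)\,\ell'\big]' .
\end{equation}
Hence $Q(h+\ell)=Q(h)$. In view of \eqref{orth}, neither side of
\eqref{ineq} changes when $h$ is replaced by a translate.

\begin{rem}
The statement in the arXiv version of \cite{CHLYZ} omits the terms
$b_1\cos\theta+b_2\sin\theta$ in \eqref{extr}. They are needed, as the
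equality case $F=1$, $h=1+\frac12\cos\theta$ shows. They disappear under
the normalization \eqref{sant}, which is imposed in the proof given there.
Indeed, let $h$ satisfy \eqref{sant} and \eqref{extr}, and put
$v=k_1\psi_{a,\alpha}$. Being $\pi$-periodic, $v$ also satisfies
\eqref{sant}, so $\int_\s(h^{-3}-v^{-3})(h-v)\,d\theta=0$. The integrand is
negative wherever $h\ne v$, and thus $h=v$.
\end{rem}

Section~\ref{sec:geom} recalls how the classical inequalities follow from
the theorem. The proof of the theorem is in Section~\ref{sec:proof} and is
independent of Section~\ref{sec:geom}.

\section{The two geometric inequalities.}\label{sec:geom}

The deductions in this section are those of \cite{CHLYZ}.

\begin{cor}\label{corBS}
If $h\in H^1(\s)$ satisfies \eqref{sant}, then \eqref{BS} holds, with
equality exactly when $h$ is a positive multiple of some $\psi_{a,\alpha}$.
\end{cor}

\begin{proof}
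Apply Theorem~\ref{main} with $F=h^{-3}$.
\end{proof}

Now let $K$ be any plane convex body, with area $A$ and support function
$h$. We use three standard facts (see \cite{Sch}): the distribution $h''+h$
is a non-negative measure; the integral of $h$ against this measure is
$Q(h)=2A$; and \eqref{sant} holds when the Santal\'o point of $K$ is at the
origin. If $f$ is the density of the absolutely continuous part of $h''+h$,
the affine perimeter of $K$ is $\Omega=\int_\s f^{2/3}\,d\theta$.

\begin{cor}
We have $\Omega^3\le 8\pi^2A$, and equality characterizes ellipses.
\end{cor}

\begin{proof}
Place $K$ so that \eqref{sant} holds. Then $\int_\s fh\,d\theta\le 2A$, and
H\"older's inequality and Corollary~\ref{corBS} give
$$
\Omega^3\le\bigg(\int_\s fh\,d\theta\bigg)^2\int_\s\frac{d\theta}{h^2}
\le(2A)^2\,\frac{4\pi^2}{2A}=8\pi^2A .
$$
Equality forces $h=k\psi_{a,\alpha}$, the support function of an ellipse.
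For this ellipse $f=k\psi_{a,\alpha}^{-3}$, $\Omega=2\pi k^{2/3}$, and
$A=\pi k^2$, so equality does hold.
\end{proof}

\section{Proof of the main inequality.}\label{sec:proof}

\subsection{Some lemmas.}
Throughout, $\beta\in\R$ is arbitrary, and
$$
I=[\beta,\beta+\pi],\qquad J=[\beta+\pi,\beta+2\pi].
$$
The first two lemmas are stated for $I$, and so apply to $J$ as well.

\begin{lem}[Wirtinger's inequality]\label{wirt}
If $z\in H^1(I;\C)$ and $z(\beta+\pi)=-z(\beta)$, then $Q_I(z)\le0$.
Equality holds only when $z=c_1\cos\theta+c_2\sin\theta$ with
$c_1,c_2\in\C$.
\end{lem}

\begin{lem}\label{half}
Let $u\in H^1(I;\R)$ satisfy $u(\beta)=u(\beta+\pi)>0$ and $Q_I(u)>0$. Then
$u>0$ on $I$, and
\begin{equation}\label{halfineq}
\int_I\frac{d\theta}{u^2}\le\frac{\pi^2}{Q_I(u)} .
\end{equation}
If equality holds, then $u^2$ agrees on $I$ with a quadratic form in
$(\cos\theta,\sin\theta)$.
\end{lem}

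\begin{lem}\label{balance}
If $h\in H^1(\s)$ is non-negative and $Q(h)>0$, then $h$ has a translate
$u$ with
$$
u(\beta)=u(\beta+\pi)>0,\qquad Q_I(u)=Q_J(u)=\tfrac12Q(h).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{wirt}]
The rule $z(\theta+\pi)=-z(\theta)$ extends $z$ to a function in
$H^1(\s;\C)$ whose Fourier coefficients $\hat z_n$ vanish for even $n$. By
Parseval's identity,
$Q_I(z)=\pi\sum_{n\ \mathrm{odd}}(1-n^2)|\hat z_n|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{half}]
If $u$ had a zero, reversing its sign to the right of that zero would give
a function $z$ as in Lemma~\ref{wirt} with $Q_I(z)=Q_I(u)>0$. This is
impossible, so $u>0$. Now set
$$
M=\int_I\frac{d\theta}{u^2},\qquad
\varphi(\theta)=\frac{\pi}{M}\int_\beta^\theta\frac{dt}{u(t)^2},\qquad
z=u\,e^{i\varphi}.
$$
As $\varphi$ increases from $0$ to $\pi$, we have $z(\beta+\pi)=-z(\beta)$.
Also $|z'|^2=(u')^2+u^2(\varphi')^2$. Lemma~\ref{wirt} therefore gives
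$$
0\ge Q_I(z)=Q_I(u)-\int_I u^2(\varphi')^2\,d\theta=Q_I(u)-\frac{\pi^2}{M},
$$
which is \eqref{halfineq}. In the case of equality,
$u^2=|z|^2=|c_1\cos\theta+c_2\sin\theta|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{balance}]
Let $s=h(\beta)+h(\beta+\pi)$. If $s=0$, then Lemma~\ref{wirt} applies to
$h$ on both $I$ and $J$ and gives $Q(h)\le0$. Hence $s>0$. For
$u=h+p\cos(\theta-\beta)+q\sin(\theta-\beta)$, integrating \eqref{exact}
over $I$ and over $J$ gives
$$
Q_I(u)=Q_I(h)+2qs,\qquad Q_J(u)=Q_J(h)-2qs .
$$
Take
$$
p=\frac{h(\beta+\pi)-h(\beta)}2,\qquad q=\frac{Q_J(h)-Q_I(h)}{4s}.
$$
Then $u(\beta)=u(\beta+\pi)=s/2$ and $Q_I(u)=Q_J(u)=\frac12Q(h)$.
\end{proof}

\subsection{The proof.}\mbox{}

\medskip\noindent
{\bf Part I. The inequality.}
We may assume $Q(h)>0$, since otherwise the right side of \eqref{ineq} is
not positive. Fix any $\beta$, and let $u=u_\beta$ be the translate of $h$
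given by Lemma~\ref{balance}. By Lemma~\ref{half}, applied on $I$ and on
$J$, the function $u$ is positive on $\s$ and
\begin{equation}\label{sum}
\int_\s\frac{d\theta}{u^2}\le\frac{2\pi^2}{Q(h)}+\frac{2\pi^2}{Q(h)}
=\frac{4\pi^2}{Q(h)} .
\end{equation}
Apply H\"older's inequality to $F^{2/3}=(Fu)^{2/3}(u^{-2})^{1/3}$, and then
use \eqref{orth} and \eqref{sum}:
\begin{equation}\label{chain}
\bigg(\int_\s F^{2/3}\,d\theta\bigg)^3
\le\bigg(\int_\s Fu\,d\theta\bigg)^2\int_\s\frac{d\theta}{u^2}
\le\bigg(\int_\s Fh\,d\theta\bigg)^2\,\frac{4\pi^2}{Q(h)} .
\end{equation}
This is \eqref{ineq}.

\medskip\noindent
{\bf Part II. The equality conditions.}
Suppose that equality holds in \eqref{ineq}. We first check that $Q(h)>0$.
If not, then $\int_\s Fh\,d\theta=0=Q(h)$. Replace $h$ by $h+\epsilon$ with
$\epsilon>0$. The left side of \eqref{ineq} becomes $O(\epsilon^2)$, whereas
$Q(h+\epsilon)\ge2\epsilon\int_\s h\,d\theta$ and $\int_\s h\,d\theta>0$.
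For small $\epsilon$ this contradicts Part~I.

Thus both inequalities in \eqref{chain} are equalities, and this is true
\emph{for every} $\beta$. Equality in H\"older's inequality means that
$$
F=c_\beta\,u_\beta^{-3}\quad\text{a.e.},\qquad c_\beta>0 .
$$
So $F$ has a continuous representative, which is necessarily the same for
all $\beta$. Since $u_\beta(\beta)=u_\beta(\beta+\pi)$, this representative
satisfies $F(\beta)=F(\beta+\pi)$ for every $\beta$. Hence $F$ is
$\pi$-periodic, and so is $u_0$.

Equality in \eqref{sum} requires equality in \eqref{halfineq}, so $u_0^2$
is a quadratic form in $(\cos\theta,\sin\theta)$ on $[0,\pi]$, and by
periodicity on all of $\s$. The form is positive definite because $u_0>0$.
Diagonalizing it gives $u_0=k_1\psi_{a,\alpha}$. As $h$ is a translate of
$u_0$ and $F=c_0u_0^{-3}$ a.e., we obtain \eqref{extr}.

Conversely, assume \eqref{extr}, and write $\psi=\psi_{a,\alpha}$. The curve
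$$
z=a\cos(\theta-\alpha)+ia^{-1}\sin(\theta-\alpha)=\psi e^{i\varphi}
$$
winds once around the origin and satisfies $Q(z)=0$ and
$\psi^2\varphi'=\operatorname{Im}(\bar zz')=1$. Therefore
$$
Q(\psi)=\int_\s\psi^2(\varphi')^2\,d\theta
=\int_\s\frac{d\theta}{\psi^2}=\int_\s\varphi'\,d\theta=2\pi ,
$$
and both sides of \eqref{ineq} are equal to $(2\pi k_1k_2)^2$.
Theorem~\ref{main} is proved. \qed

\begin{rem}
Part~I uses the hypothesis $h\ge0$ only to pass from $s\ne0$ to $s>0$ in
Lemma~\ref{balance}. The same can be achieved by replacing $h$ with $-h$,
so \eqref{ineq} holds for every real $h\in H^1(\s)$.
\end{rem}

\end{document}
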